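# Cartier duals of Kummer–Artin–Schreier–Witt kernels in every dimension, beyond the infinitesimal case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amano described by Witt vectors the Cartier dual of the kernel of a two-dimensional Kummer–Artin–Schreier–Witt type isogeny, under a nilpotency hypothesis that makes the kernel infinitesimal. We extend his formula to every dimension and show that it holds exactly when that hypothesis does. We then show that, with adically convergent Witt vectors, the same formula covers non-infinitesimal kernels, including that of the Kummer–Artin–Schreier–Witt isogeny itself. Finally, we describe the Hopf algebra of the dual with no nilpotency or completeness hypothesis.

## 1. Introduction

Rings are commutative $\mathbb Z_{(p)}$-algebras and groups are commutative. An *isogeny* is a finite locally free surjective homomorphism. A ring $C$ is *$p$-complete* if $C=\varprojlim C/p^r$. This includes the case where $p$ is nilpotent.

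Let $W$ be the Witt scheme, with its operators $F$, $V$ and $[a]$. Let $\widehat W(C)\subset W(C)$ be the ideal of vectors whose components are nilpotent and almost all zero. For $a\in W(C)$ and $\mu\in C$, put
$$T_a=\sum_{k\ge0}V^k[a_k],\qquad \mu.a=T_a[\mu]=(\mu a_0,\mu a_1,\dots).$$

### 1.1. The isogenies

Let $\lambda_1,\dots,\lambda_n$ be nonzero divisors in a ring $A$, with $n\geq1$. A *Sekiguchi–Suwa group* [SS2, MRT] is the last term $\mathcal E=\mathcal E_n$ of a sequence
$$\mathcal E_i=\operatorname{Spec}A\Big[X_1,\dots,X_i,\frac1{t_1\cdots t_i}\Big],\qquad t_i=D_i(X_1,\dots,X_{i-1})+\lambda_iX_i .$$
Here $D_i$ is a polynomial with $D_i(0)=1$ whose reduction modulo $\lambda_i$ is a character of $\mathcal E_{i-1}$. The group law is the unique one for which the $t_i$ are characters.

An isogeny $\Psi:\mathcal E\to\mathcal E'$ of such groups is *of KASW type* if there are integers $l_i\ge1$, elements $\nu_i\in A$, and an upper triangular integer matrix $\theta$ such that
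$$\lambda_i'=\lambda_i^{p^{l_i}},\qquad p=\nu_i\lambda_i^{p^{l_i}-p^{l_i-1}},\qquad t_i'\circ\Psi=\prod_{k\le i}t_k^{\theta_{ki}},\qquad \theta_{ii}=p^{l_i}.$$
Its kernel $N$ has order $p^{l_1+\dots+l_n}$.

To $\Psi$ one attaches upper triangular endomorphisms $U,U',\Upsilon,\Upsilon'$ of $W_A^n$ with $U\Upsilon=\Upsilon'U'$. They depend on a choice of *standard frames*, for which there is a canonical choice (§5).

### 1.2. Known results

Duals of Frobenius kernels in characteristic $p$ were computed by Amano [A1] for $n=1$, by Aki and Amano [AA] for $n=2$, and by Aki [Ak] in higher dimension. Amano [A2] treated infinitesimal kernels for $n=1$ with $p$ nilpotent. For $n=1$, Tossici [To, Prop. 3.3] computed the characters of $N$ over Artinian quotients of a discrete valuation ring.

The best result I know for $n>1$ outside characteristic $p$ is the following.

> **Theorem** (Amano [A3, Thm. 1.5]). Let $n=2$ and $l_1=l_2$. Let $B$ be an $A$-algebra in which $\nu_1$ and $\nu_2$ are nilpotent. Then $N_B^D$ is isomorphic to the functor
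> $$\mathcal M_B(C)=\ker\big[U:W(C)^n/\Upsilon W(C)^n\to W(C)^n/\Upsilon'W(C)^n\big].$$

His elements $\nu_{i,k}$ are multiples of $\nu_{i,l-1}=\nu_i$, so the hypothesis above is equivalent to his. It excludes the Kummer–Artin–Schreier–Witt isogeny of [SS2], for which $\lambda_i=\zeta_p-1$, $l_i=1$, the $\nu_i$ are units, and $N=\mathbb Z/p^n$.

Recently Kothari and Mundinger [KM] classified finite locally free groups with connected fibres by two-term complexes of Cartier modules. The infinitesimal case of our results belongs to that circle of ideas. The main new point here is the treatment of kernels with disconnected fibres.

### 1.3. New results

For a finitely generated ideal $J\subset B$ and a $B$-algebra $C$, define
$$W_J(C)=\{x\in W(C): x\bmod J^m\in\widehat W(C/J^mC)\text{ for all }m\ge1\}.$$
Thus the components of $x$ lie in $\sqrt{JC}$ and tend to $0$ in the $J$-adic topology. We have $W_{(1)}=W$ and $W_{(0)}=\widehat W$.

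**Theorem A.** *Let $\Psi$ be of KASW type, with $n$ and the $l_i$ arbitrary, and let $B$ be an $A$-algebra.*

*(i) Let $J\subset B$ be a finitely generated ideal such that*
$$\lambda_i\in\sqrt J\quad\text{and}\quad \nu_iJ\subset\sqrt{pB}\qquad\text{for all }i.\tag{1}$$
*Use the canonical frames, or any standard frames that are $J$-frames over $B$ (§3). Then, naturally in the $p$-complete $B$-algebra $C$,*
$$N^D(C)\cong\ker\big[U:W_J(C)^n/\Upsilon W_J(C)^n\to W_J(C)^n/\Upsilon'W_J(C)^n\big].$$

*(ii) The group functors $\mathcal M_B$ and $N_B^D$ are isomorphic if and only if every $\nu_i$ is nilpotent in $B$.*

If the $\nu_i$ are nilpotent, then $J=(1)$ satisfies (1). For $n=2$ this recovers Amano's isomorphism (§6).

If the ideals $(\lambda_i)$ have the same radical, then $J=(\lambda_1)$ satisfies (1) **with no condition on the $\nu_i$**. This covers every KASW-type isogeny over a discrete valuation ring with the $\lambda_i$ in the maximal ideal. In particular it covers the Kummer–Artin–Schreier–Witt isogeny of every degree $p^n$.

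Theorem A comes from a more general statement. A *$J$-triangular group* is a $B$-group
$$G=\operatorname{Spec}B[X_1,\dots,X_n,1/q],\qquad q(0)=1,$$
with zero section $X=0$, such that modulo $\sqrt J$ we have $q=1$ and the group law has the form
$$X_i+Y_i+f_i(X_1,\dots,X_{i-1},Y_1,\dots,Y_{i-1}).$$

**Theorem B.** *Let $J\subset B$ be finitely generated, with $p\in\sqrt J$. Let $\Psi:G\to G'$ be any isogeny of $n$-dimensional $J$-triangular groups, with kernel $N$. Assume that the fibre of $N$ is infinitesimal at every prime containing $p$ but not $J$. Choose $J$-frames; they always exist. Then for every $p$-complete $B$-algebra $C$ there is a natural exact sequence*
$$0\to W_J(C)^n\xrightarrow{(\Upsilon,U')}\{(x,w)\in W_J(C)^{2n}:Ux=\Upsilon'w\}\to N^D(C)\to0 .$$
*Modulo each power of $p$, the last map sends $(x,w)$ to $(E_x\Gamma_w)|_N$, where $E_x$ and $\Gamma_w$ are the series defined in (3).*

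For example, take $\Psi(X)=X^p-X$ on $\mathbb G_a$ over $\mathbb F_p$, with $p$ odd and $J=0$. Then $U=F$ and $\Upsilon=\Upsilon'=V-1$. The quotient $W/(V-1)$ is zero. In contrast $\widehat W/(V-1)\cong\widehat{\mathbb G}_m$, and the kernel of $F$ on it is $\mu_p$.

An ideal satisfying (1) need not exist. For instance, there is none if a fibre of $N$ in characteristic $p$ has both an étale and a multiplicative part. The next, more elementary, result covers all cases, in a different form. Let $\ell_i\in W(A)^n$ be the Witt coordinates of the character $t_i$ (§5), and put $\ell(\alpha)=\sum\alpha_i\ell_i$. Choose positive integer weights $d_i$ for the $X_i$ such that $D_i$ has weighted degree at most $d_i$. Put
$$S=\Big\{\alpha\in\mathbb N^n:\sum d_i\alpha_i\le\sum d_i(p^{l_i}-1)\Big\}.$$

**Theorem C.** *For every isogeny of KASW type, $\mathcal O(N^D)$ is the algebra of functions $\varphi:\mathbb Z^n/\theta\mathbb Z^n\to A$ for which there is a polynomial $P\in\mathcal O(W_A^n)$ with $\varphi(\alpha)=P(\ell(\alpha))$ for all $\alpha\in S$. The comultiplication sends $\varphi$ to $(\alpha,\alpha')\mapsto\varphi(\alpha+\alpha')$.*

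The use of $W$ for formal groups, and of $\widehat W$ when the $\lambda_i$ are nilpotent, goes back to Sekiguchi and Suwa [SS1, SS2]. The correction factor $\Gamma_w$ is modelled on Amano's. Section 2 constructs these objects by Cartier theory. The key new step is the rescaling argument of §3, which shows that all the constructions preserve convergence.

## 2. Formal groups

In this section $C$ is any ring. Formal groups are functors on nilpotent (non-unital) $C$-algebras.

Let $E(T)=\exp\sum_k T^{p^k}/p^k$ and $E(x;T)=\prod_kE(x_kT^{p^k})$. Cartier's pairing $W\times\widehat W\to\widehat{\mathbb G}_m$ is $\langle x,y\rangle=E(xy;1)$. It satisfies
$$\langle x,[T]\rangle=E(x;T),\qquad\langle Fx,y\rangle=\langle x,Vy\rangle,\qquad\langle T_ax,y\rangle=\langle x,T_a^*y\rangle,$$
where $T_a^*=\sum_k[a_k]F^k$. This sum is finite on each element of $\widehat W$.

We use the following standard facts about a formal group law $H$ [Zi, Ch. IV].

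* **(C1)** The map $f\mapsto f([T])$ is a bijection from $\operatorname{Hom}(\widehat W,H)$ to the group of $p$-typical curves of $H$. If $f$ corresponds to $\gamma$, then $fV$ corresponds to $F\gamma$, and $fT_a^*$ corresponds to $T_a\gamma=\sum_k\gamma(a_kT^{p^k})$. The pairing identifies $\operatorname{Hom}(\widehat W,\widehat{\mathbb G}_m)$ with $W(C)$.
* **(C2)** There is an additive projector $\epsilon$ from curves onto $p$-typical curves. It is natural in $H$ and $C$, commutes with $T\mapsto aT$, and preserves tangent vectors. In $\widehat{\mathbb G}_m$ it sends $(1-T)^{-1}$ to $E(T)$.
* **(C3)** Call $p$-typical curves $\gamma_1,\dots,\gamma_n$ a *frame* if their tangent vectors form a basis. Then every $p$-typical curve is uniquely of the form $\sum_jT_{a_j}\gamma_j$ with $a_j\in W(C)$.

We identify the curve $E(x;T)$ with $x$. By (C1), every endomorphism of $\widehat W^n$ has a transpose, which is an endomorphism of $W^n$.

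Let $\Psi:G\to G'$ be a homomorphism of $n$-dimensional formal group laws with frames $\gamma$ and $\gamma'$. Write
$$F\gamma_j=\sum_kT_{b_{jk}}\gamma_k,\qquad\Psi\gamma_j=\sum_kT_{a_{jk}}\gamma_k',\tag{2}$$
and put
$$U=F-(T_{b_{jk}}),\qquad \Upsilon=(T_{a_{jk}}).$$
These matrices are the transposes of the endomorphisms $U^*=V-(T^*_{b_{kj}})$ and $\Upsilon^*=(T^*_{a_{kj}})$ of $\widehat W^n$.

Let $\pi:\widehat W^n\to G$ be the homomorphism given by the $\gamma_j$. Define $U'$ and $\pi'$ in the same way for $G'$. By (C1), equations (2) say that $\pi U^*=0$ and $\pi'\Upsilon^*=\Psi\pi$.

**Lemma 1** (Cartier). *The sequence $0\to\widehat W^n\xrightarrow{U^*}\widehat W^n\xrightarrow{\pi}G\to0$ is exact on every nilpotent algebra $\mathcal N$.*

*Proof.* All three functors are exact, so by induction on the order of nilpotency we may assume $\mathcal N^2=0$. Then addition in $\widehat W(\mathcal N)$ is componentwise, and $F(y_0,y_1,\dots)=(py_1,py_2,\dots)$.

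Thus $V$ raises the largest index of a nonzero component by one, and no $T_a^*$ raises it. Hence $U^*$ is injective, and its image is a complement to the subgroup of vectors supported in index $0$. Since $\gamma$ is a frame, $\pi$ maps that subgroup bijectively onto $G(\mathcal N)$. ∎

Since $\pi'\Upsilon^*U^*=0$, there is a unique $\Upsilon'^*$ with $\Upsilon^*U^*=U'^*\Upsilon'^*$. Its transpose $\Upsilon'$ satisfies $U\Upsilon=\Upsilon'U'$.

A *cochain* is a series $h(X)$ with $h(0)=1$. A *cocycle* is a symmetric multiplicative $2$-cocycle $c(X,Y)$ with $c(X,0)=1$. Put $\delta h(g,g')=h(g)h(g')/h(g+g')$. We use the same notation additively for maps into other groups.

Every point of $G$ is uniquely of the form $\sum\gamma_i(y_i)$. So $s(\sum\gamma_i(y_i))=([y_i])_i$ defines a set-theoretic section $s$ of $\pi$. By Lemma 1, there are unique maps $\kappa:G^2\to\widehat W^n$ and $\eta:G\to\widehat W^n$ with
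$$U^*\kappa=\delta s,\qquad U'^*\eta=s'\Psi-\Upsilon^*s.$$
For $x,w\in W(C)^n$, define
$$E_x=\langle x,s\rangle,\qquad\Phi_w=\langle w,\kappa\rangle,\qquad\Gamma_w=\langle w,\eta\rangle.\tag{3}$$
Each depends homomorphically on its subscript. The series $E_x$ and $\Gamma_w$ are cochains, and $\Phi_w$ is a cocycle. They satisfy
$$\delta E_x=\Phi_{Ux},\qquad\Psi^*E'_z=E_{\Upsilon z}\,\Gamma_{U'z},\qquad\Psi^*\Phi'_w=\Phi_{\Upsilon'w}\,\delta\Gamma_w.\tag{4}$$
The first two identities follow directly from the definitions. For the third, apply $\delta$ to the definition of $\eta$ and cancel $U'^*$. This gives $\delta\eta=\Psi^*\kappa'-\Upsilon'^*\kappa$.

For a cochain $h$, put $\rho(h)=(\epsilon(h\circ\gamma_i))_i\in W(C)^n$. Then $\rho$ is a homomorphism and $\rho(E_x)=x$.

**Proposition 2.** *Every cocycle $c$ on $G$ is uniquely of the form $c=\Phi_w\,\delta h$ with $w\in W(C)^n$ and $\rho(h)=0$.*

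*Proof. Existence.* Let $P$ be the formal group $\widehat{\mathbb G}_m\times G$ with law
$$(a,g)+(a',g')=(aa'c(g,g'),\,g+g').$$
The section $\sigma(g)=(1,g)$ satisfies $\delta\sigma=c$. The curves $\epsilon(\sigma\gamma_i)$ lift the $\gamma_i$, so they define a homomorphism $\tilde\pi:\widehat W^n\to P$ lifting $\pi$.

The map $\tilde\pi U^*$ takes values in $\widehat{\mathbb G}_m$, so it equals $\langle w,\cdot\rangle$ for some $w$. The cochain $h=\sigma-\tilde\pi s$ satisfies $\delta h=c/\Phi_w$. Moreover $h\gamma_i=\sigma\gamma_i-\epsilon(\sigma\gamma_i)$, so $\rho(h)=0$.

*Uniqueness.* Suppose $\Phi_w\,\delta h=1$ and $\rho(h)=0$. Define $\beta:\widehat W^n\to\widehat W^n$ by $U^*\beta(y)=y-s\pi y$. Then $\delta\beta=-\pi^*\kappa$, so
$$\phi(y)=\langle w,\beta(y)\rangle/h(\pi y)$$
is a homomorphism. On the $i$-th Teichmüller curve, $\phi$ equals $(h\gamma_i)^{-1}$. This curve is $p$-typical by (C1) and is killed by $\epsilon$, so it is trivial. Hence $\phi=1$. Taking $y=s(g)$ gives $h=1$, and taking $y=U^*y'$ gives $w=0$. ∎

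**Corollary 3.** *If $\delta h=\Phi_w$, then $h=E_x$ and $w=Ux$, where $x=\rho(h)$.*

*Proof.* Apply uniqueness to $\Phi_w\,\delta(1)=\Phi_{Ux}\,\delta(h/E_x)$. ∎

All the constructions of this section commute with arbitrary base change.

## 3. Convergence

Let $\Psi:G\to G'$ be a homomorphism of $n$-dimensional $J$-triangular groups over $B$. We apply §2 to their formal completions.

A power series over a $B$-algebra is *convergent* if it is a polynomial modulo every $J^m$. It is a *convergent unit* if, in addition, its constant term is $1$ and its other coefficients are nilpotent modulo $J$. The convergent units are exactly the units with constant term $1$ in the ring of convergent series.

A *$J$-frame* is a frame of convergent curves such that, modulo $\sqrt J$,
$$\gamma_j(T)\equiv(0,\dots,0,T,*,\dots,*),\qquad\text{with $T$ in place $j$.}$$
The *canonical frame* is $\gamma_j=-\epsilon(\alpha_j)$. Here $\alpha_j(T)=(0,\dots,-T,\dots,0)$ has $-T$ in place $j$, and the outer sign is the group inverse.

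**Lemma 4.** *The canonical frame is a $J$-frame. For any $J$-frames and any $B$-algebra $C$, the following hold, together with their analogues on $G'$.*

1. *The operators $U,U',\Upsilon,\Upsilon'$ preserve $W_J(C)^n$.*
2. *For $x,w\in W_J(C)^n$, the series $E_x,\Phi_w,\Gamma_w$ are convergent units.*
3. *If a cochain $h$ is a convergent unit, then $\rho(h)\in W_J(C)^n$.*
4. *If a cocycle $c$ is a convergent unit, then in Proposition 2 we have $w\in W_J(C)^n$, and $h$ is a convergent unit.*

*Proof.* We first prove 1–4. Each assertion can be checked modulo every $J^m$, so we may assume that $J$ is nilpotent in $C$. Then $q$ and $q'$ are units of the polynomial ring. Hence the group laws, $\Psi$ and the frames are given by polynomials. Let $M\ge2$ bound their degrees.

*Rescaling.* Over $C[\xi,\xi^{-1}]$, put $\tau_i=\xi^{M^i}$ and $\tau_i'=\xi^{M^{n+i}}$. Let $\tau$ and $\tau'$ act diagonally on coordinates, and define
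$$G^\tau(X,Y)=\tau^{-1}G(\tau X,\tau Y),\qquad\gamma_j^\tau(T)=\tau^{-1}\gamma_j(\tau_jT),\qquad\Psi^\tau=\tau'^{-1}\Psi\tau.$$
Rescale $G'$ and $\gamma'$ in the same way, using $\tau'$. Then $\pi^\tau=\tau^{-1}\pi[\tau]$ and $s^\tau=[\tau]^{-1}s\tau$. Since $F[\tau]=[\tau^p]F$, the defining equations of §2 give
$$\begin{gathered}
U^\tau=[\tau^p]U[\tau]^{-1},\qquad\Upsilon^\tau=[\tau]\Upsilon[\tau']^{-1},\qquad\Upsilon'^\tau=[\tau^p]\Upsilon'[\tau'^p]^{-1},\\
E^\tau_{[\tau]x}=E_x\circ\tau,\qquad\Phi^\tau_{[\tau^p]w}=\Phi_w\circ\tau,\qquad\Gamma^\tau_{[\tau'^p]w}=\Gamma_w\circ\tau,\\
\rho^\tau(h\circ\tau)=[\tau]\rho(h).
\end{gathered}\tag{5}$$

In the rescaled group laws, frames and homomorphism, a positive power of $\xi$ multiplies only nilpotent coefficients. We check this in each case.

* In the $i$-th coordinate of $G$, a non-nilpotent coefficient belongs to $X_i$, to $Y_i$, or to a monomial in earlier variables. In the first two cases the exponent of $\xi$ is $0$. In the last it is at most $M\cdot M^{i-1}-M^i=0$.
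* In the $i$-th coordinate of $\gamma_j$, the coefficient of $T^k$ acquires the exponent $kM^j-M^i$. If the coefficient is not nilpotent, then $i>j$ or $(i,k)=(j,1)$. In both cases the exponent is at most $0$.
* The same arguments apply to $G'$ and $\gamma'$. In $\Psi^\tau$, every exponent is at most $M\cdot M^n-M^{n+1}=0$.

*A ring of bounded degree.* For a finitely generated nilpotent ideal $I\subset C$ and an integer $d\ge1$, consider the subring
$$R=C[\xi^{-1},I\xi^d]\subset C[\xi,\xi^{-1}].$$
It contains $I\xi^k$ for all $k\le d$. If $I^e=0$, it also has the following property:
$$\text{if }a\in C,\ k>0\text{ and }a\xi^k\in R,\text{ then }a\in I;\text{ if moreover }k\ge de,\text{ then }a=0.\tag{6}$$

Each input $x,w,h,c$ in 1–4 has finitely many nonzero components or non-constant coefficients, and all of these are nilpotent. We can therefore choose $I$ and $d$ so that the rescaled groups, frames, homomorphism and inputs are all defined over $R$. The rescaled curves are frames over $R$: $p$-typicality can be checked in the larger ring, and the determinant of the tangent vectors is unchanged.

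Apply §2 over $R$. By compatibility with base change, the rescaled outputs in (5) are defined over $R$. For assertion 4, use the existence part of Proposition 2 over $R$ and its uniqueness part over $C[\xi^{\pm1}]$. They show that $[\tau^p]w$ and $h\circ\tau$ are defined over $R$.

Rescaling multiplies each Witt component, and each non-constant coefficient, of an output by a positive power of $\xi$. These exponents tend to infinity. By (6), the components and coefficients are nilpotent and almost all zero. This proves 1–4.

*The canonical frame.* Take $C=B/J^m$ and rescale only the group law. The canonical frame of $G^\tau$ is $\gamma^\tau$, and it is defined over $R$. By (6), each $\gamma_j$ is a polynomial. Also by (6), the coefficient of $T^k$ in its $i$-th coordinate is nilpotent whenever $kM^j>M^i$. Its tangent vector is the $j$-th basis vector. So $\gamma$ is a $J$-frame. ∎

## 4. Proof of Theorem B

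Write $Z(C)$ for the middle term of the sequence. Until Step 5, assume that $p$ is nilpotent in $C$.

**Step 1: a completion containing $N$.** For a $C$-algebra $C'$, put
$$G^\flat(C')=\{g\in C'^n:\text{the ideal }(Jg_1,\dots,Jg_n)\text{ is nilpotent}\}.$$
For such a $g$, we have $q(g)=1$ in every residue field. So $G^\flat(C')$ is the subgroup of $G(C')$ consisting of the points that vanish at all primes not containing $J$.

The ring of functions on the functor $G^\flat$ is
$$\varprojlim_m C[X]/(JX_1,\dots,JX_n)^m.$$
Restriction to the formal completion identifies it with the ring of convergent series. The same holds for $G^\flat\times G^\flat$ and for $G'$. Therefore the identities (4), for vectors in $W_J(C)^n$, hold as identities of functions on these groups.

Outside $V(J)$ the fibres of $N_C$ are infinitesimal, so $\Psi$ is injective on field-valued points there. Hence $\Psi^{-1}(G'^\flat)=G^\flat$. Thus $N_C\subset G^\flat$, and $G^\flat\to G'^\flat$ is an $N$-torsor.

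By faithfully flat descent, $\Psi^*$ identifies the convergent units on $G'^\flat$ with the $N$-invariant convergent units on $G^\flat$. The same holds in two variables.

**Step 2: the map.** Let $(x,w)\in Z(C)$ and put $H=E_x\Gamma_w$. By Lemma 4, $H$ is a convergent unit. By (4),
$$\delta H=\Phi_{\Upsilon'w}\,\delta\Gamma_w=\Psi^*\Phi'_w.\tag{7}$$
So $H(g+a)=H(g)H(a)$ for $g\in G^\flat$ and $a\in N$. In particular $H|_N$ is a character, and we obtain a homomorphism $Z(C)\to N^D(C)$.

If $(x,w)=(\Upsilon z,U'z)$ with $z\in W_J(C)^n$, then $H=\Psi^*E'_z$, so $H|_N=1$. If moreover $(x,w)=0$, then $E'_z=1$, so $z=0$. Thus the first map of the sequence is injective.

**Step 3: the kernel.** Suppose $H|_N=1$. Then $H$ is $N$-invariant, so $H=\Psi^*h$ for a convergent unit $h$. By (7), $\delta h=\Phi'_w$. Corollary 3 and Lemma 4 give $z\in W_J(C)^n$ with $h=E'_z$ and $w=U'z$. Now (4) gives $E_x\Gamma_w=E_{\Upsilon z}\Gamma_w$, so $x=\Upsilon z$.

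**Step 4: surjectivity.** Let $\chi\in N^D(C)$, and put
$$L=\{f\in\mathcal O(G_C):f(g+a)=f(g)\chi(a)\text{ for }g\in G,\ a\in N\}.$$
By descent along $\Psi$, this is an invertible $\mathcal O(G'_C)$-module whose formation commutes with base change on $G'_C$.

Let $\mathfrak a$ be the ideal of the zero section of $G'_C$. Then $\chi$, viewed as a function on $N_C$, is an element of $L/\mathfrak aL$.

Let $K=\sqrt{JC}$. Over the residue fields of $C/K$, the group $G$ is unipotent, so $N$ has no nontrivial character. Since $C/K$ is reduced and $N$ is locally free, $\chi\equiv1\pmod K$. Hence the constant function $1$ is an element of $L/KL$.

These two elements agree in $L/(\mathfrak aL+KL)$. So there is $f\in L$ with $f|_N=\chi$ and $f\equiv1\pmod K$. Modulo $J^m$, every regular function on $G_C$ is a polynomial. Thus $f$ is a convergent unit.

The cocycle $\delta f$ is $N\times N$-invariant. So $\delta f=\Psi^*c$ for a cocycle $c$ that is a convergent unit. By Lemma 4, $c=\Phi'_w\,\delta h$ with $w\in W_J(C)^n$ and $h$ a convergent unit. By (4),
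$$\delta\Big(\frac{f}{\Gamma_w\,\Psi^*h}\Big)=\Phi_{\Upsilon'w}.$$
By Corollary 3 and Lemma 4, the cochain in parentheses equals $E_x$ for some $x\in W_J(C)^n$ with $Ux=\Upsilon'w$. Since $\Psi^*h$ equals $1$ on $N$, we get $(E_x\Gamma_w)|_N=\chi$.

**Step 5: $p$-complete rings.** Let $C$ be $p$-complete. Since $p\in\sqrt J$, we have $W_J(C)=\varprojlim W_J(C/p^r)$. The transition maps are surjective: lift each component, keeping it in a prescribed power of $J$. Since $N^D$ is affine, we also have $N^D(C)=\varprojlim N^D(C/p^r)$. By the Mittag-Leffler criterion, the limit of the exact sequences for the rings $C/p^r$ is exact. ∎

## 5. Proof of Theorem A

### 5.1. The hypotheses of Theorem B

Assume (1). Since $\lambda_i$ divides $p$, we have $p\in\sqrt J$.

The $i$-th coordinate of the group law of $\mathcal E$ is
$$X_iD_i(Y)+Y_iD_i(X)+\lambda_iX_iY_i+f_i,\qquad f_i\in\mathcal O(\mathcal E_{i-1}\times\mathcal E_{i-1}).$$
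Over the reduced ring $B/\sqrt J$, all the $\lambda_i$ vanish. If $t_1=\dots=t_{i-1}=1$ there, then $D_i$ is a unit of a polynomial ring with $D_i(0)=1$, so $t_i=D_i=1$. By induction, $\mathcal E_B$ is $J$-triangular. So is $\mathcal E'_B$.

Drop the index $i$ for a moment. For $k<l$,
$$\frac{p^{l-k}}{\lambda^{p^l-p^k}}=\prod_{j=k}^{l-1}\frac p{\lambda^{p^{j+1}-p^j}}\quad\text{equals $\nu$ if $k=l-1$, and lies in $\lambda\nu A$ otherwise.}\tag{8}$$
For $0<r<p^l$, the $p$-adic valuation of $\binom{p^l}r$ is $l-v_p(r)$. So (8) gives $\binom{p^l}{r}\lambda^{r-p^l}\in\nu A$.

The $i$-th coordinate $\psi_i$ of $\Psi$ satisfies
$$\psi_i\prod_{k<i}t_k^{-\theta_{ki}}=\frac{(D_i+\lambda_iX_i)^{p^{l_i}}-D_i^{p^{l_i}}}{\lambda_i^{p^{l_i}}}+h_i,\tag{9}$$
where $h_i$ involves only $X_1,\dots,X_{i-1}$ and $h_i(0)=0$. The fraction is a polynomial over $A$. It is monic of degree $p^{l_i}$ in $X_i$ and congruent to $X_i^{p^{l_i}}$ modulo $\nu_i$. So $h_i$ is regular on $\mathcal E$. It is then regular on $\mathcal E_{i-1}$, because $\mathcal E\to\mathcal E_{i-1}$ is faithfully flat.

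By (1), a prime containing $p$ but not $J$ contains every $\nu_i$. At such a prime, (9) shows by induction on $i$ that every field-valued point of $N$ is zero. Thus Theorem B applies.

### 5.2. The operators

Given a frame of $\mathcal E$ over $A$, put $\ell_{ji}=t_i\circ\gamma_j\in W(A)$ and $\ell_i=(\ell_{ji})_j$. Call the frame *standard* if $\ell_{ji}=0$ for $j>i$ and $\ell_{ii}=[\lambda_i]$. The canonical frame is standard, by (C2).

Take standard frames of $\mathcal E$ and $\mathcal E'$. Applying $t_i$ and $t_i'$ to (2) gives
$$\begin{aligned}
\lambda_i.b_{ji}&=F\ell_{ji}-\sum_{k<i}T_{b_{jk}}\ell_{ki},\\
\lambda_i'.a_{ji}&=\sum_{k\le i}\theta_{ki}\ell_{jk}-\sum_{k<i}T_{a_{jk}}\ell'_{ki}.
\end{aligned}\tag{10}$$
These formulas determine $U$ and $\Upsilon$ recursively. They show that both matrices are upper triangular, with diagonal entries $F-[\lambda_i^{p-1}]$ and $T_{a_{ii}}$, where $\lambda_i'.a_{ii}=p^{l_i}[\lambda_i]$.

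Every operator $F-[\lambda^{p-1}]$ on $W$ is faithfully flat [SS1, Cor. 1.8], so it can be cancelled on the right. Reading $U\Upsilon=\Upsilon'U'$ column by column, we find that $\Upsilon'$ is upper triangular too. Its diagonal entries $Q_i$ satisfy
$$(F-[\lambda_i^{p-1}])\,T_{a_{ii}}=Q_i\,(F-[\lambda_i'^{\,p-1}]).$$

**Lemma 5.** *Modulo $\lambda_i\nu_i$ we have*
$$T_{a_{ii}}=V^{l_i-1}([\nu_i]+V),\qquad Q_i=V^{l_i-1}([\nu_i^p]+V).$$

*Proof.* Drop the index $i$, and note that $p\in\lambda\nu A$. Write $p^l=(e_0,e_1,\dots)\in W(\mathbb Z)$. Induction using the ghost equations $p^l=\sum_{j\le k}p^je_j^{p^{k-j}}$ gives
$$e_k\equiv p^{l-k}\pmod{p^{l-k+1}}\qquad(k\le l).$$
Also $p\mid e_k$ for $k>l$, because $p^l=V^l1$ in $W(\mathbb F_p)$. The $k$-th component of $a$ is $e_k\lambda^{p^k-p^l}$. So (8) gives the first formula.

Modulo $\lambda\nu$ we have $FV=VF$. Using $[b]V=V[b^p]$, we get
$$\begin{aligned}
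(F-[\lambda^{p-1}])\,V^{l-1}([\nu]+V)&=V^{l-1}[\nu^p]F+V^l(F-[\lambda'^{\,p-1}])\\
&=V^{l-1}([\nu^p]+V)(F-[\lambda'^{\,p-1}]).
\end{aligned}$$
Cancelling the last factor gives the second formula. ∎

**Lemma 6.** *Under (1), $\Upsilon'$ is injective on $W_J(C)^n$ for every $p$-complete $B$-algebra $C$.*

*Proof.* We may assume that $p$ is nilpotent in $C$. It suffices to treat one diagonal entry $Q=Q_i$. Let $w\in W_J(C)$ satisfy $Qw=0$, and put $\mu=\nu^p$.

The ideal $\mu JC$ is nilpotent by (1). The $w_k$ lie in $\sqrt{JC}$ and tend to $0$ in the $J$-adic topology. Hence the elements $\mu^{p^k}w_k$ are nilpotent and almost all zero. In other words, $[\mu]w\in\widehat W(C)$.

Modulo the nilpotent element $\lambda\nu$, Lemma 5 gives $Vw=-[\mu]w$. So all the $w_k$ lie in a single nilpotent ideal $I$ containing $\lambda\nu$.

Suppose all the $w_k$ lie in $I^r$, with $r\ge1$. The components of $Q$ and of $V^{l-1}([\mu]+V)$ are polynomials without constant term, and they are congruent modulo $I$. So the two operators agree on $w$ modulo $I^{r+1}$. Witt addition is componentwise on $I^r/I^{r+1}$, so
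$$w_{k-1}\equiv-\mu^{p^k}w_k\pmod{I^{r+1}}\qquad(k\ge1).$$
The right side vanishes for large $k$. By descending induction, all the $w_k$ lie in $I^{r+1}$. Since $I$ is nilpotent, $w=0$. ∎

### 5.3. Proof of (i)

The map $(x,w)\mapsto x\bmod\Upsilon$ sends $Z(C)$ onto the kernel displayed in (i). Suppose $x=\Upsilon z$ with $z\in W_J(C)^n$. Then $\Upsilon'w=U\Upsilon z=\Upsilon'U'z$, so $w=U'z$ by Lemma 6. The displayed kernel is therefore $Z(C)/(\Upsilon,U')W_J(C)^n$. By Theorem B, this is $N^D(C)$. ∎

### 5.4. Proof of (ii)

If the $\nu_i$ are nilpotent, so is $p$. Then every $B$-algebra is $p$-complete, and (i) applies with $J=(1)$.

Conversely, suppose that $\mathcal M_B\cong N_B^D$ and that some $\nu_i$ is not nilpotent. Choose a map from $B$ to an algebraically closed field $k$ in which this $\nu_i$ is nonzero.

If $k$ has characteristic $0$, then $\mathcal M_B(k)$ is a $\mathbb Q$-vector space, while $N^D(k)$ is finite and nontrivial. This is a contradiction.

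If $k$ has characteristic $p$, then $\lambda_j\nu_j=0$ in $k$ for every $j$. Put $m_j=l_j$ if $\nu_j=0$ in $k$, and $m_j=l_j-1$ otherwise. For $\mu\in k^\times$, the operator $[\mu]+V$ is an automorphism of $W_k$. By Lemma 5, both $T_{a_{jj}}$ and $Q_j$ are therefore injective with image $V^{m_j}W$.

So $W_k^n/\Upsilon$ and $W_k^n/\Upsilon'$ have filtrations whose graded pieces are the truncated Witt groups $W/V^{m_j}W$. On these pieces $U$ induces $F-[\lambda_j^{p-1}]$, whose kernel has order $p^{m_j}$. The induced filtration of $\mathcal M_k\cong N_k^D$ consists of successive kernels of homomorphisms to these finite groups. Hence $N_k^D$ has order at most $p^{\sum m_j}<p^{\sum l_j}$, a contradiction. ∎

## 6. Proof of Theorem C and comparison with Amano's map

Fix a standard frame and put $A_0=A[1/\lambda_1\cdots\lambda_n]$. Write $t^\alpha=\prod t_i^{\alpha_i}$. By Corollary 3, $\ell(\alpha)\in\ker U$ and $t^\alpha=E_{\ell(\alpha)}$. A *distribution* $\partial$ is a finite $A$-linear combination of the functionals "coefficient of $X^\beta$".

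**Lemma 7.** *The functions on the affine scheme $\ker U$ are exactly the maps $x\mapsto\partial(E_x)$, for $\partial$ a distribution. Such a function is zero if it vanishes at $\ell(\alpha)$ for all $\alpha\in\mathbb N^n$.*

*Proof.* The coefficients of $E_x$ are polynomials in the components of $x$. On $\ker U$, the series $E_x$ is a character. Comparing coefficients in $E_x(g)E_x(g')=E_x(g+g')$ shows that the $A$-span of its coefficients is a subalgebra of $\mathcal O(\ker U)$. The components of $x=\rho(E_x)$ are polynomials in those coefficients, so this subalgebra is all of $\mathcal O(\ker U)$.

The $t^\alpha$ with $\alpha\in\mathbb N^n$ span $A_0[X]$. So a distribution killing all of them is zero. ∎

**Proof of Theorem C.** Put $\Lambda=\mathbb Z^n/\theta\mathbb Z^n$. Over $A_0$, the map $\Psi$ is an isogeny of split tori, and $\mathcal O(N)\otimes A_0=A_0[\Lambda]$. So the map $\mu\mapsto(\alpha\mapsto\mu(t^\alpha))$ embeds
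$$\mathcal O(N^D)=\operatorname{Hom}_A(\mathcal O(N),A)$$
in the algebra $A^\Lambda$, compatibly with the stated comultiplication. It remains to find the image. We use two observations.

First, the $X^\beta$ with $\beta\in S$ span $\mathcal O(N)$. Indeed, the inverse of a unit in a finite $A$-algebra is a polynomial in that unit. So by (9), $X_i$ satisfies a monic equation of degree $p^{l_i}$ over the subalgebra of $\mathcal O(N)$ generated by $X_1,\dots,X_{i-1}$. The set $S$ contains every $\beta$ with $0\le\beta_i<p^{l_i}$ for all $i$.

Second, the families $(X^\beta)_{\beta\in S}$ and $(t^\alpha)_{\alpha\in S}$ span the same submodule of $A_0[X]$. This holds because the substitution $t_i=D_i+\lambda_iX_i$ and its inverse both respect the filtration by weighted degree.

Given $\mu\in\mathcal O(N^D)$, choose a distribution $\partial$ with $\partial(X^\beta)=\mu(X^\beta)$ for $\beta\in S$. Then $\mu(t^\alpha)=\partial(E_{\ell(\alpha)})$ for $\alpha\in S$. This is a polynomial in $\ell(\alpha)$.

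Conversely, let $\varphi$ and $P$ be as in the theorem. By Lemma 7, $P(x)=\partial(E_x)$ on $\ker U$ for some distribution $\partial$. Let $\mu$ be the $A_0$-linear form on $A_0[\Lambda]$ defined by $\varphi$. Then $\mu$ and $\partial$ agree on the $t^\alpha$ with $\alpha\in S$, and hence on the $X^\beta$ with $\beta\in S$. Therefore $\mu(\mathcal O(N))\subset A$. ∎

**Comparison with [A3].** Take $n=2$, and use the polynomial $D$ and the vectors $\boldsymbol u^\#,\widetilde{\boldsymbol v}$ of that paper.

The curve $\gamma(T)=(E(\lambda_1T)-1)/\lambda_1$ is the standard frame of $\mathcal E_1$. The deformed exponential $E_p(x,\lambda_1;X)$ of [SS1] agrees with our $E_x$ at the points $x=m[\lambda_1]$, where both equal $(1+\lambda_1X)^m$. By Lemma 7 they agree on $\ker(F-[\lambda_1^{p-1}])$. It follows that $D(\gamma(T))\equiv E(\boldsymbol u^\#;T)\pmod{\lambda_2}$. Hence
$$\gamma_1=\Big(\gamma(T),\ \frac{E(\boldsymbol u^\#;T)-D(\gamma(T))}{\lambda_2}\Big),\qquad\gamma_2=\Big(0,\ \frac{E(\lambda_2T)-1}{\lambda_2}\Big)$$
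are curves over $A$. They are $p$-typical, as one checks over $A_0$. They form a standard frame with $\ell_2=(\boldsymbol u^\#,[\lambda_2])$. Construct a frame of $\mathcal E'$ from $\widetilde{\boldsymbol v}$ in the same way.

With $\theta_{12}=-j$, formulas (10) give exactly Amano's matrices $U_2,U_2',\Upsilon_2$. Then $\Upsilon'=\Upsilon_2'$ by uniqueness. So our $\mathcal M_B$ is his functor.

His two-dimensional exponential is a homomorphism in $x$ and sends $\ell_i$ to $t_i$. By Lemma 7, it equals $E_x$ on $\ker U$. Since $U'$ is faithfully flat, every section of $\mathcal M_B$ is represented by an element of $\ker U$ after a faithfully flat base change. Thus his isomorphism coincides with that of Theorem A for $J=(1)$.
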